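\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{clm}{Claim}[thm]
\theoremstyle{definition}
\newtheorem*{con}{Convention}

\renewcommand{\P}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tw}{tw}

\begin{document}
\title{Linkages in Large Graphs of Bounded Tree-Width:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fr\"ohlich, Kawarabayashi, M\"uller, Pott and Wollan proved that a $(2k+3)$-connected graph is $k$-linked if it is large in terms of $k$ and its tree-width. We give a short proof that relies only on the theorems of Menger and Ramsey, Euler's formula, and the two paths theorem.
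\end{abstract}

\section{Introduction}\label{sec:intro}

Let $k$ be a positive integer. A graph is called \emph{$k$-linked} if, whenever $s_1,t_1,\dots,s_k,t_k$ are distinct vertices, it has $k$ disjoint paths the $i$th of which joins $s_i$ to $t_i$. That high connectivity forces this property goes back to Jung~\cite{J} and to Larman and Mani~\cite{LM}. Bollob\'as and Thomason~\cite{BT} showed that connectivity $22k$ is enough, and Thomas and Wollan~\cite{TW} lowered this to $10k$.

Thomassen~\cite{Tho} conjectured that even $2k+2$ is enough. An example of J\o rgensen, reported in~\cite{FKMPW}, refutes this: $K_{3k-1}$ minus $k$ independent edges has connectivity $3k-3$ and is not $k$-linked. The example is small, however, and the conjecture may survive for graphs with many vertices. For bounded tree-width, Fr\"ohlich, Kawarabayashi, M\"uller, Pott and Wollan came within one of the conjectured value.

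\begin{thm}[\cite{FKMPW}]\label{thm:main}
Given $k$ and $w$, there is an $N$ such that every $(2k+3)$-connected graph $G$ with $\tw(G)<w$ and $|G|\geq N$ is $k$-linked.
\end{thm}

They also showed that $2k+3$ cannot be replaced by $2k+1$. Their proof of Theorem~\ref{thm:main}, the only one we are aware of, is long and technical. The purpose of this paper is to give a much shorter one. No result of~\cite{FKMPW} is assumed.

Long linear decompositions of the kind used here were developed in~\cite{OOT,BMM,KNTW} to find minors in large graphs of bounded tree-width; for a recent application see~\cite{Erg}. From~\cite{FKMPW} we take the overall plan: make the decomposition stable under rerouting, play a token game on an auxiliary graph, and use the two paths theorem and Euler's formula to show that the game can be won. Our two winning conditions are variants of theirs, and Proposition~\ref{pro:cycle} is a special case of their treatment of triangle-free blocks. Our lemmas on tokens are weak forms of results of Wilson~\cite{Wil} and of Kornhauser, Miller and Spirakis~\cite{KMS}. Choosing paths so as to maximise what is left of the graph is an idea of Tutte~\cite{Tut}, and using Ramsey's theorem to obtain a finite semigroup is a standard device in automata theory.

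The main new ingredient is the minimality argument of Section~\ref{sec:relinkages} and Proposition~\ref{pro:local}. It replaces the hardest part of~\cite{FKMPW}, where degrees are averaged across the cut-vertices of the auxiliary graph.

\section{Outline}\label{sec:outline}

Graphs are finite and simple, and $k,w\geq1$ throughout. A \emph{tree-decomposition} of $G$ assigns a \emph{bag} of vertices to each node of a tree, so that each edge lies in a bag and the nodes whose bags contain a given vertex form a non-empty subtree. We have $\tw(G)<w$ if this can be done with bags of size at most $w$. A \emph{separation} of $G$ is a pair $(L,R)$ of vertex sets with $G=G[L]\cup G[R]$, and its \emph{order} is $|L\cap R|$. We write $N_H(Z)$ for the set of \emph{neighbours} of $Z$ in $H$, that is, of vertices outside $Z$ that are adjacent to a vertex of $Z$. A \emph{block} is a maximal connected subgraph without a cut-vertex, and a cycle is \emph{long} if it has length at least~$4$.

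A \emph{linkage} is a family of disjoint paths, which we identify with its union. A \emph{rung} of a linkage is a path that joins two of its members and has no inner vertex on the linkage.

The proof runs as follows. A large graph of small tree-width has a long sequence of nested separators of equal size, threaded by a linkage. Some paths of this linkage are single vertices, the \emph{apices}; the others run along \emph{lanes}. A graph $\Gamma$ records which lanes are joined by rungs. In Section~\ref{sec:stable} we arrange that all rungs recur all along the sequence and that no rerouting creates new ones.

Extending a path along a rung amounts to sliding a token along an edge of $\Gamma$. Section~\ref{sec:tokens} shows that paired tokens can be brought together on a star or a block of $\Gamma$, unless the block is a long cycle. There is room for $2k$ tokens if the star or block has weight at least $2k+3$, where each of its lanes counts twice and each adjacent apex once.

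To find such a star or block, we consider a smallest part of $G$ that is cut out by the apices and two vertices on each lane. If this part touches only the lanes of one block, then the connectivity of $G$ makes that block heavy. Otherwise it reaches both sides of a cut-vertex $\alpha$ of $\Gamma$. Section~\ref{sec:relinkages} shows that, by minimality, a vertex available to lane $\alpha$ has at most two neighbours on every other lane. Section~\ref{sec:rural} shows that the available vertices induce a planar graph. So one of them has few neighbours there, and the star at $\alpha$ must be heavy. A separate count deals with the case that $\Gamma$ is a long cycle. In Section~\ref{sec:main} we route the terminals to the star or block and finish the proof.

\section{Stable Decompositions}\label{sec:stable}

From now on $G$ is $(2k+3)$-connected. Suppose we are given a connected graph $\Gamma$, whose vertex set $\Lambda$ we call the set of \emph{lanes}, and a set $A_\alpha\subseteq V(G)$ for every lane $\alpha$. For $D\subseteq\Gamma$ put $A_D=\bigcup_{\alpha\in V(D)}A_\alpha$. The elements of $A=A_\Gamma$ are the \emph{apices}.

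Let $H$ be an induced subgraph of $G-A$ with specified vertices $x_\alpha$ and $y_\alpha$ for all $\alpha\in\Lambda$, where $x_\alpha=y_\alpha$ is allowed. Let $X$ be the set of the $x_\alpha$ and $Y$ the set of the $y_\alpha$. The \emph{interior} of $H$ is $H^\circ=V(H)\setminus(X\cup Y)$. A \emph{full linkage} is a linkage $(Q_\alpha)_{\alpha\in\Lambda}$ in $H$ in which $Q_\alpha$ runs from $x_\alpha$ to $y_{\pi(\alpha)}$ for some permutation $\pi$. It is \emph{straight} if $\pi=\id$. Its rungs are taken in $G[V(H)\cup A]$, with the apices regarded as additional trivial paths. We call $H$ a \emph{strip} if the following hold.
\begin{enumerate}[(S1)]
\item $H$ has a straight full linkage, and every component of $H$ meets $X$.
\item Every non-empty $Z\subseteq H^\circ$ has at least $2k+3$ neighbours in $G$, and they all lie in $V(H)\cup A$.
\item The permutation of every full linkage is an automorphism of $\Gamma$.
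\item If a full linkage has a rung from $Q_\alpha$ to $Q_\beta$, then $\alpha\beta\in E(\Gamma)$. If it has a rung from $Q_\alpha$ to an apex $z$, then $z\in A_\alpha$.
\end{enumerate}
A \emph{stable decomposition of length $n$} consists of a strip $H$, a straight full linkage $\P=(P_\alpha)$, and connected induced subgraphs $H_1,\dots,H_n$ with union $H$, the \emph{windows}, subject to two further conditions.
\begin{enumerate}[(S1)]\setcounter{enumi}{4}
\item Each $P_\alpha$ passes through distinct vertices $x_\alpha=p^0_\alpha,p^1_\alpha,\dots,p^n_\alpha=y_\alpha$ in this order, and meets $H_i$ in its subpath from $p^{i-1}_\alpha$ to $p^i_\alpha$. The windows $H_i$ and $H_{i+1}$ meet in $S_i=\{p^i_\alpha:\alpha\in\Lambda\}$, and non-consecutive windows are disjoint.
\item For every $i$, the graph $G[V(H_i)\cup A]$ contains a rung from $P_\alpha$ to $P_\beta$ for each $\alpha\beta\in E(\Gamma)$, and a rung from $P_\alpha$ to $z$ for each $z\in A_\alpha$.
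\end{enumerate}

\begin{thm}\label{thm:stable}
Let $\tw(G)<w$, let $|G|$ be large in terms of $k$, $w$ and $n$, and let $T$ be a set of $2k$ vertices. Then one of the following holds.
\begin{enumerate}[(i)]
\item For some set $A'$ of at least $2k$ vertices, $G-A'$ has $k$ components that avoid $T$ and have neighbourhood $A'$.
\item For some $\Gamma$ and $(A_\alpha)$ with $|\Lambda|+|A|\leq w$, there is a stable decomposition of length $n$ whose strip avoids $T$.
\end{enumerate}
\end{thm}

We prepare the proof with a lemma. A \emph{chain} is a sequence of separations $(L_0,R_0),\dots,(L_m,R_m)$ with $L_{i-1}\subsetneq L_i$ and $R_{i-1}\supseteq R_i$. Write $S_i^*=L_i\cap R_i$ and $G_{ij}=G[R_i\cap L_j]$ for $i<j$. The chain is \emph{linked} if all its members have the same order $s$ and $G_{0m}$ contains $s$ disjoint $S_0^*$--$S_m^*$ paths.

\begin{lem}\label{lem:chain}
For every $\ell\geq2$, each large enough graph $G$ with $\tw(G)<w$ has a linked chain of $\ell$ separations of order at most $w$.
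\end{lem}

\begin{proof}
Take a rooted tree-decomposition with bags of size at most $w$. By duplicating bags we may assume that each node has at most two children. For a node $t$, let $R_t$ be the union of the bags at $t$ and its descendants, and let $L_t$ be the union of the other bags. Then $(L_t,R_t)$ is a separation of order at most $w$. The number $f(t)=|G|-|L_t|$ exceeds the sum of $f$ over the children of $t$ by at most $w$. Descend from the root, always choosing a child with the largest value of $f$. Then $f+w$ falls from $|G|+w$ to at most $2w$ and is at most halved in each step. So it takes at least $\log_2(|G|/2w)$ values, which gives a chain of that many separations.

It remains to show that a chain of $\ell^{s+1}$ separations of order at most $s$ yields a linked chain of $\ell$ separations of order at most $s$. This is trivial for $s=0$. For $s>0$, cut the chain into $\ell^s$ intervals of $\ell$ members. If for some interval, say from $i$ to $j$, there are $s$ disjoint $S_i^*$--$S_j^*$ paths in $G_{ij}$, then this interval is a linked chain. Otherwise Menger's theorem gives, for each interval, a separation $(L,R)$ of $G$ of order less than $s$ with $L_i\subseteq L\subseteq L_j$ and $R_i\supseteq R\supseteq R_j$. These separations form a chain, and we apply induction.
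\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Take a very long linked chain, of order $s\leq w$. Each of its $s$ paths meets each $S_i^*$ exactly once, so numbering the paths labels the vertices of every $S_i^*$ by $1,\dots,s$. Let $Q_1,\dots,Q_s$ be disjoint $S_i^*$--$S_j^*$ paths in $G_{ij}$, where $Q_\alpha$ starts at the label $\alpha$. The \emph{type} of this linkage is the pair $(\pi,\Delta)$, where $\pi(\alpha)$ is the label at which $Q_\alpha$ ends, and $\Delta$ is the graph on $\{1,\dots,s\}$ that has the edge $\alpha\beta$ if $G_{ij}$ contains a rung from $Q_\alpha$ to $Q_\beta$.

Colour the pair $i<j$ with the set of labels of $S_i^*\cap S_j^*$ together with the set of all types occurring in $G_{ij}$. By Ramsey's theorem we may pass to a subchain, with $m=(2k+1)(n+1)+k2^w$, in which all pairs have the same colour $(\Theta,\T)$. In particular $S_i^*\cap S_j^*$ is the same set $A^*$ for all $i<j$.

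Suppose that $|A^*|=s$. Then each of the $m$ sets $L_i\setminus L_{i-1}$ contains a component of $G-A^*$. At least $k2^w$ of these components avoid $T$, and $k$ of those have the same neighbourhood $A'$. As $A'$ separates $G$, we have~(i). So assume that $|A^*|<s$.

A linkage of type $(\pi,\Delta)$ in $G_{01}$ and one of type $(\pi',\Delta')$ in $G_{12}$ combine to a linkage in $G_{02}$. No rung has an inner vertex in $S_1^*$, so the type of this linkage is
\[(\pi,\Delta)\cdot(\pi',\Delta')=(\pi'\circ\pi,\ \Delta\cup\pi^{-1}\Delta').\]
Thus $\T$ is closed under this product. Choose $\gamma=(\id,\Gamma^*)\in\T$ with $\Gamma^*$ maximal, and let $\tau=(\pi,\Delta)\in\T$ be arbitrary. If $\pi$ has order $d$, then $(\gamma\tau)^d\gamma$ has the identity as its permutation, and its graph contains $\Gamma^*\cup\Delta\cup\pi^{-1}\Gamma^*$. By maximality,
\begin{equation}\label{eq:stable}
\Delta\subseteq\Gamma^*\quad\text{and}\quad\pi\text{ is an automorphism of }\Gamma^*.
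\end{equation}

Let $\Gamma$ be a component of $\Gamma^*-\Theta$. For a vertex $\alpha$ of $\Gamma$, let $A_\alpha$ consist of the vertices of $A^*$ whose labels are adjacent to $\alpha$ in $\Gamma^*$. The graphs $G_{i,i+n}-A^*$ with $i=1+j(n+1)$ and $0\leq j\leq 2k$ are disjoint, so we can fix one that avoids $T$. Concatenate linkages of type $\gamma$ in $G_{i,i+1},\dots,G_{i+n-1,i+n}$, and let $\P$ consist of the resulting paths with labels in $\Gamma$.

A path between two members of a linkage splits into rungs and subpaths of members. Hence some component $H$ of $G_{i,i+n}-A^*$ contains $\P$ and none of the other paths, and its neighbours in $A^*$ lie in $A$. Let $H_j=H\cap G_{i+j-1,i+j}$. Then (S1), (S5) and (S6) hold by construction. Each $H_j$ is connected, because $\Gamma$ is connected and every vertex of $H_j$ can reach $\P$ within $H_j$. For (S2), note that $N_G(Z)$ lies in $G_{i,i+n}$ and so separates $Z$ from the non-empty set $S_0^*\setminus A^*$. Finally, every full linkage of $H$ extends by the paths outside $H$ to a linkage whose type is in $\T$. So (S3) and (S4) follow from~\eqref{eq:stable}.
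\end{proof}

\section{Token Movements}\label{sec:tokens}

Place distinguishable tokens on distinct vertices of a connected graph $C$, and call the empty vertices \emph{holes}. A \emph{move} slides a token along an edge into a hole. Moves are reversible. By shifting tokens along a path from an occupied vertex to a hole, we can empty the former and fill the latter while all other vertices keep their status. So any set of vertices of the right size can be made the set of holes. Also, the contents of a cycle that has a hole can be rotated by one step.

\begin{lem}\label{lem:twoholes}
Suppose that $C$ is not a long cycle, and that each of its edges lies on a cycle or has an end of degree~$1$. If there are at least two holes, then every placement of the tokens can be reached.
\end{lem}

\begin{proof}
We may assume that $|C|\geq4$ and, adding dummy tokens, that there are exactly two holes. Call two tokens \emph{equivalent} if some sequence of moves exchanges them and returns all others to their places. This is an equivalence relation, and by reversibility it is the same for all reachable placements. It suffices to show that all tokens are equivalent.

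Suppose that the holes are adjacent vertices $u$ and $v$. Any two tokens adjacent to $u$ are equivalent: park the first on $v$, move the second to the place of the first, and move the first to the place of the second. The same holds at $v$. We claim that all tokens adjacent to $u$ or $v$ are equivalent. If $u$ or $v$ has degree~$1$, we are done. Otherwise let $O$ be a shortest cycle through $uv$, and let $\rho_u$ and $\rho_v$ be the tokens next to $u$ and $v$ on $O$. As $O$ is induced and $O\neq C$, some token $\rho$ outside $O$ is adjacent to a vertex $o$ of $O$. Rotating $O$ until the hole from $u$ is at $o$ shows that $\rho$ is equivalent to $\rho_u$. In the same way $\rho$ is equivalent to $\rho_v$, which proves the claim.

Now consider two tokens joined by a path whose inner vertices are holes. Start with the vertex set of this path. While there is a hole outside the set, shift tokens along a shortest path from that hole to the set so as to empty a neighbour of the set, and add this neighbour. We end with a connected set consisting of the two tokens and the two holes. It is spanned by a path or a star, so moves within it make the holes adjacent and each of the two tokens adjacent to a hole. By the claim the two tokens are equivalent. Since $C$ is connected, all tokens are equivalent.
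\end{proof}

\begin{lem}\label{lem:onehole}
Suppose that $C$ is a star, or a block that is not a long cycle, and that there is a hole. Then any token can be moved to the centre of the star, or to any given vertex of the block. Moreover, any two tokens can be made adjacent.
\end{lem}

\begin{proof}
If $C-u$ is connected, a token on $u$ can be moved to any neighbour $v$: first empty $v$ by moves in $C-u$. This proves the first assertion. The second follows for stars, and is trivial for blocks with at most three vertices.

So let $C$ be $2$-connected and not a cycle. We may assume that there is just one hole. The two tokens lie on a cycle. Add an ear to this cycle, through the hole if the hole is not on the cycle. We obtain internally disjoint $u$--$v$ paths $I_1,I_2,I_3$ that cover both tokens and the hole, where $I_1$ and $I_2$ have inner vertices. Move the hole to $u$ within these paths. For $i=1,2$, sending the hole once round $I_i\cup I_3$ permutes the tokens on this cycle cyclically and fixes all others. Call this a \emph{turn of $I_i$}.

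By turns, bring one of the two tokens into the interior of $I_1$. If both are there, turn $I_1$ until the first of them leaves it. Now exactly one of them, $\rho$, is in the interior of $I_1$. Turn $I_2$ until the other token is on the neighbour of $u$ in $I_2$. Then turn $I_1$ until $\rho$ is on the neighbour of $u$ in $I_1$, and slide $\rho$ to $u$.
\end{proof}

Now let a stable decomposition be given. A \emph{core} is a subgraph $C\subseteq\Gamma$, together with a set $A(C)$ of apices and a number $h$, of one of three kinds.
\begin{enumerate}[(C1)]
\item $C$ is the star formed by a lane $\alpha$ and its incident edges, $A(C)=A_\alpha$, and $h=1$.
\item $C$ is a block of $\Gamma$ but not a long cycle, $A(C)=A_C$, and $h=1$.
\item $C$ is a long cycle $D$ with one pendant edge, $A(C)=A_D$, and $h=2$.
\end{enumerate}
Lemma~\ref{lem:twoholes} applies to every core. By the two lemmas, if there are at least $h$ holes, then any two tokens can be made adjacent, and for each $z\in A(C)$ any token can be moved to a lane $\alpha$ with $z\in A_\alpha$.

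For $a<a'$, let $W(a,a')$ consist of $A(C)$ and of all vertices of $H_{a+1}\cup\dots\cup H_{a'}$ that do not lie on a path $P_\beta$ with $\beta\notin V(C)$.

\begin{lem}\label{lem:game}
There is a positive integer $g=g(k,w)$ with the following property. Let $C$ be a core of a stable decomposition of length at least $a+g$ with $|\Lambda|+|A|\leq w$. Let $2k$ distinct vertices of $W(a,a+g)$ be given, grouped into pairs. Suppose that at most $\max(|C|-h-1,0)$ of them lie in $S_a$, at most $|C|-h$ lie in $S_{a+g}$, and the rest lie in $A(C)$. Then the pairs can be joined by disjoint paths in $G[W(a,a+g)]$.
\end{lem}

\begin{proof}
Represent the given vertices by tokens. Those in $S_a$ are placed on a \emph{left} copy of $C$ according to their lanes, those in $S_{a+g}$ on a \emph{right} copy, and the rest stay on their apices. Regard an apex $z$ as adjacent to a lane $\alpha$ if $z\in A_\alpha$. A \emph{step}, on either copy, is one of the following: a move; the entry of a token from an apex into an adjacent hole; the removal of two adjacent partners, one of which may be on an apex.

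The right copy has at least $h$ holes. So we can remove, one after another, all pairs that have one token on it and the other on it or on an apex. Do the same on the left copy. Next take a pair with both tokens on apices. On the left copy, empty a neighbour of the first apex and let its token enter. Either $h$ holes remain or $|C|=1$, so we can bring this token next to the second apex and remove the pair. When all such pairs are gone, every remaining pair has one token on each copy. By Lemma~\ref{lem:twoholes}, we can move each left token to the lane of its partner.

There are only finitely many such games for given $k$ and $w$, so some number $g'$ bounds the steps needed in each. Let $g=2g'+1$. Perform the left steps in the windows $H_{a+2},H_{a+4},\dots$, and the right steps in $H_{a+g-1},H_{a+g-3},\dots$. Let each token trace a path as follows. On lane $\alpha$ it follows $P_\alpha$, forwards on the left and backwards on the right. In a step it uses the corresponding rung given by (S6). The windows used for steps are disjoint, and each apex is an end of at most one rung used. Hence tokens of different pairs trace disjoint paths. Partners are joined either by the rung of their removal or by their common lane in the middle.
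\end{proof}

\section{Relinkages}\label{sec:relinkages}

In this section $\Gamma$ and the sets $A_\alpha$ are fixed. A set $U$ of vertices of a strip $H$ is a \emph{piece} if there are a full linkage $\Q=(Q_\alpha)$ and non-empty subpaths $Q'_\alpha\subseteq Q_\alpha$ such that
\begin{itemize}
\item $U\cap V(\Q)$ is the set of inner vertices of the paths $Q'_\alpha$, and
\item every vertex of $N_H(U)$ is an end of some $Q'_\alpha$.
\end{itemize}
Note that then $U\subseteq H^\circ$.

\begin{lem}\label{lem:piece}
Every piece is the interior of a strip.
\end{lem}

\begin{proof}
Let $H'$ be induced by $U$ and the paths $Q'_\alpha$, and specify their first and last vertices as $x'_\alpha$ and $y'_\alpha$. Then (S1) and (S2) are inherited from $H$. A full linkage of $H'$ with permutation $\pi'$ extends, by the unused initial and final segments of $\Q$, to a full linkage of $H$. The extension has permutation $\pi\circ\pi'$, where $\pi$ is the permutation of $\Q$, and rungs remain rungs. This gives (S3) and (S4).
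\end{proof}

Call a strip \emph{minimal} if its interior is non-empty and contains no smaller non-empty piece. By Lemma~\ref{lem:piece}, a strip whose interior is non-empty and as small as possible is minimal.

\begin{con}
For the rest of this section, $H$ is a strip and $\alpha$ is a cut-vertex of $\Gamma$. The other lanes are coloured red and blue so that both colours occur and no edge of $\Gamma$ joins red to blue. Write $x=x_\alpha$ and $y=y_\alpha$. Take a full linkage whose permutation preserves both colours, and let $\Q$ consist of its red and blue paths. Let $B$ be the set of all vertices that lie on an $x$--$y$ path in $H-\Q$. \emph{We choose $\Q$ so that $B$ is maximal.} Put $B^\circ=B\setminus\{x,y\}$. Let $F_r$ and $F_b$ be the unions of the components of $H-B$ that contain a red path and a blue path, respectively.
\end{con}

Every $x$--$y$ path in $H[B]$ completes $\Q$ to a full linkage. By (S4), no such linkage has a rung from red to blue. Hence:
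\begin{enumerate}[(B1)]
\item Every $F_r$--$F_b$ path in $H$ meets every $x$--$y$ path in $H[B]$. In particular, $F_r$ and $F_b$ are disjoint and non-adjacent.
\end{enumerate}
After deleting any one vertex, each remaining vertex of $B$ can still reach $\{x,y\}$ within $B$. So Menger's theorem gives:
\begin{enumerate}[(B1)]\setcounter{enumi}{1}
\item For distinct $u,v\in B$ there are two disjoint $\{u,v\}$--$\{x,y\}$ paths in $H[B]$.
\end{enumerate}

The next lemma encloses the red neighbours of a part of $B$ between two vertices on each red path.

\begin{lem}\label{lem:region}
Let $Z\subseteq B^\circ$ be a single vertex, or a connected set with exactly two neighbours in $B$. Then there are a set $U\subseteq V(F_r)$ and a non-empty subpath of each red path such that $U\cap V(\Q)$ is the set of inner vertices of these subpaths, and the set $E$ of their ends satisfies
\[N_H(U)\subseteq Z\cup E\qquad\text{and}\qquad N_H(Z)\cap V(F_r)\subseteq U\cup E.\]
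The same holds for blue.
\end{lem}

\begin{proof}
Call $u\in B\setminus Z$ \emph{late} if $H[B]$ contains an $x$--$Z$ path and a $u$--$y$ path such that the second avoids both $Z$ and the first. Define \emph{early} by exchanging $x$ and $y$. Every $u\in B\setminus Z$ is early or late. To see this, apply (B2) to $u$ and a vertex $z\in Z$. If $Z=\{z\}$, we are done. Otherwise the path from $z$ uses one of the two neighbours of $Z$. The path from $u$ starts and ends outside $Z$ and would need both neighbours to visit $Z$, so it avoids $Z$.

Let $X_r$ and $Y_r$ be the sets of first and last vertices of the red paths. Let $N_Z$, $N_{\rm early}$ and $N_{\rm late}$ be the sets of vertices of $F_r$ that are adjacent to $Z$, to an early vertex and to a late vertex, respectively. Add to $F_r$ a new vertex $s^*$ joined to $N_Z$ and a new vertex $t^*$ joined to $N_{\rm late}$.

Suppose that this graph has $|X_r|+1$ disjoint paths from $X_r\cup\{s^*\}$ to $Y_r\cup\{t^*\}$. The predecessor of $t^*$ is adjacent to a late vertex $u$. Since $Z$ is connected, we can replace $s^*$ by a path in $H[B]$ from $x$ into $Z$, and $t^*$ by a disjoint path in $H[B]$ from $u$ to $y$. With the blue paths of $\Q$ this gives a full linkage. Its permutation preserves blue and is an automorphism of $\Gamma$ by (S3). It therefore fixes $\alpha$, the only non-blue lane with a blue neighbour. So the new linkage has an $x$--$y$ path through a vertex of $F_r$, and its other paths avoid $B$. This contradicts the maximality of $B$.

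By Menger's theorem, $X_r\cup\{s^*\}$ and $Y_r\cup\{t^*\}$ are separated by at most $|X_r|$ vertices, necessarily one on each red path. Thus $F_r$ has a separation $(V_1,V_2)$, and by symmetry a separation $(V_1',V_2')$, each of order $|X_r|$, such that
\[X_r\cup N_Z\subseteq V_1,\quad Y_r\cup N_{\rm late}\subseteq V_2,\qquad X_r\cup N_{\rm early}\subseteq V_1',\quad Y_r\cup N_Z\subseteq V_2'.\]
Put $V=V_1\cap V_2'$ and $U=V\setminus(V_2\cup V_1')$. Then $N_Z\subseteq V$. No vertex of $U$ has an early or late neighbour, so $N_H(U)\subseteq Z\cup V$. Each red path meets $V_1$ in an initial segment and $V_2'$ in a final segment. So it either avoids $V$ or meets it in a subpath. The inner vertices of these subpaths lie in $U$, and their ends form $V\setminus U$. Take these subpaths, and an arbitrary trivial subpath of each red path that avoids $V$.
\end{proof}

\begin{lem}\label{lem:minimal}
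Suppose that $H$ is minimal and that both $F_r$ and $F_b$ have a neighbour in $B^\circ$. Then the following hold.
\begin{enumerate}[(i)]
\item $H-B=F_r\cup F_b$.
\item Every $v\in B^\circ$ has at most two neighbours on each path of $\Q$, and no other neighbours in $H-B$.
\item Every connected set $Z\subseteq B^\circ$ with exactly two neighbours in $B$ has neighbours in both $F_r$ and $F_b$.
\end{enumerate}
\end{lem}

\begin{proof}
In each part we exhibit a piece. Its full linkage is $\Q$ together with a suitable $x$--$y$ path $P$ in $H[B]$, and subpaths that we do not specify are trivial.

(i) Any further component of $H-B$ avoids $\Q$. It has only one neighbour $v\in B$, since otherwise (B2) would give an $x$--$y$ path through it. Taking $P$ through $v$, with subpath $v$, shows that the component is a piece. It misses $B^\circ\neq\emptyset$, contrary to minimality.

(ii) Apply Lemma~\ref{lem:region} to $Z=\{v\}$. Taking $P$ through $v$, with subpath $v$, shows that $U$ is a piece. It misses $v$, so it is empty, and all neighbours of $v$ in $F_r$ lie in $E$. The same argument applies to $F_b$.

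(iii) Suppose that $Z$ has no neighbour in $F_b$, say. Take $U$ from Lemma~\ref{lem:region}, and take $P$ through a vertex of $Z$. Then $P$ meets $Z$ in the interior of its subpath between the two neighbours of $Z$ in $B$. Hence $Z\cup U$ is a non-empty piece. It misses the neighbours of $F_b$ in $B^\circ$, contrary to minimality.
\end{proof}

\section{Rural Societies}\label{sec:rural}

For our purposes a \emph{society} is a graph $K$ with four distinct specified vertices $x,r,y,b$; its other vertices are \emph{inner}. It is \emph{rural} if $K$ can be drawn in a closed disc with $x,r,y,b$ on the boundary in this order. A \emph{cross} consists of an $x$--$y$ path and an $r$--$b$ path that are disjoint. The society is \emph{$4$-connected} if every non-empty set of inner vertices has at least four neighbours. It suffices to check this for connected sets. We use the two paths theorem in the following form; see also~\cite[Theorems 2.3 and 2.4]{RS}.

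\begin{thm}[Seymour~\cite{Sey}, Thomassen~\cite{Tho}]\label{thm:twopaths}
A $4$-connected society without a cross is rural.
\end{thm}

For an inner vertex $v$, let $\omega(v)=d_K(v)+|N_K(v)\cap\{x,r,y,b\}|$.

\begin{lem}\label{lem:euler}
In a $4$-connected society without a cross, $\sum_{v\text{ inner}}(\omega(v)-6)\leq2$.
\end{lem}

\begin{proof}
Let there be $m$ inner vertices. In a drawing given by Theorem~\ref{thm:twopaths}, delete all edges between specified vertices and add the cycle $xrybx$ round the disc. By Euler's formula there are now at most $3(m+4)-7$ edges. So at most $3m+1$ edges have an inner end, and $\sum\omega(v)$ counts each of these twice.
\end{proof}

We can now find a heavy star or block.

\begin{pro}\label{pro:local}
If some strip has non-empty interior, then one of the following holds.
\begin{enumerate}[(i)]
\item Some lane $\alpha$ satisfies $2d_\Gamma(\alpha)+|A_\alpha|\geq2k+1$.
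\item Some block $D$ of $\Gamma$ satisfies $2|D|+|A_D|\geq2k+3$.
\end{enumerate}
\end{pro}

\begin{proof}
Suppose that (i) fails. Let $H$ be a minimal strip, and let $Z_0$ be the vertex set of a component of $H[H^\circ]$. Let $J$ be the set of lanes $\beta$ such that $x_\beta$ or $y_\beta$ is a neighbour of $Z_0$. By (S1), $J\neq\emptyset$. In a straight full linkage, only paths with index in $J$ meet $Z_0$. So (S4) shows that $\Gamma[J]$ is connected and that every apex adjacent to $Z_0$ lies in $A_\beta$ for some $\beta\in J$. If $J$ lies in a block $D$, then $|N_G(Z_0)|\leq 2|D|+|A_D|$, and (ii) follows from (S2).

Otherwise $\Gamma[J]$ has two edges $\beta\alpha$ and $\alpha\gamma$ in different blocks of $\Gamma$. Colour the component of $\Gamma-\alpha$ containing $\beta$ red and the rest of $\Gamma-\alpha$ blue, so that $\gamma$ is blue. Adopt the convention of Section~\ref{sec:relinkages}. There is a path from $\{x_\beta,y_\beta\}$ to $\{x_\gamma,y_\gamma\}$ with interior in $Z_0$. It leads from $F_r$ to $F_b$ and avoids $x$ and $y$. So both $F_r$ and $F_b$ have a neighbour in $B^\circ$, and Lemma~\ref{lem:minimal} applies. Every vertex of $B$ lies on the $\alpha$-path of a full linkage extending $\Q$. By (S4), its neighbours in $A$ therefore lie in $A_\alpha$, and its neighbours on $\Q$ lie on lanes adjacent to $\alpha$.

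Form a society $K$ from $H[B]$ by adding a vertex $r$ joined to the neighbours of $F_r$ in $B^\circ$, and a vertex $b$ joined to the neighbours of $F_b$ in $B^\circ$. By (B1), $K$ has no cross. To see that $K$ is $4$-connected, let $Z\subseteq B^\circ$ be connected and non-empty. It has at least two neighbours in $B$. If it has exactly two, then it is adjacent to $r$ and $b$ by Lemma~\ref{lem:minimal}\,(iii). If it has exactly three, then it is adjacent to $r$ or $b$, since otherwise $|N_G(Z)|\leq3+|A_\alpha|\leq 2k-1$.

For $v\in B^\circ$, let $d_B(v)$ be its degree in $H[B]$, and let $c(v)$ be the number of its neighbours in $\{r,b\}$. Both $x$ and $y$ have a neighbour in $B^\circ$, so Lemma~\ref{lem:euler} gives
\[\sum_{v\in B^\circ}\bigl(d_B(v)+2c(v)-6\bigr)\leq0.\]
Choose $v$ with $d_B(v)\leq6-2c(v)$. Since $\alpha$ has neighbours of both colours in $\Gamma$, the vertex $v$ is adjacent to at most $d_\Gamma(\alpha)-2+c(v)$ paths of $\Q$. By Lemma~\ref{lem:minimal}\,(ii),
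\[d_G(v)\leq\bigl(6-2c(v)\bigr)+2\bigl(d_\Gamma(\alpha)-2+c(v)\bigr)+|A_\alpha|=2d_\Gamma(\alpha)+2+|A_\alpha|\leq2k+2.\]
This contradicts (S2).
\end{proof}

Tokens on a cycle cannot change their cyclic order, so outcome (ii) is of no use if $\Gamma$ itself is a long cycle. In that case we obtain outcome (i) directly.

\begin{pro}\label{pro:cycle}
If $\Gamma$ is a cycle of length $q\geq4$ and some strip $H$ has $|H^\circ|>2q$, then $|A_\alpha|\geq2k-3$ for some lane $\alpha$.
\end{pro}

\begin{proof}
Suppose not, and number the lanes along $\Gamma$ by $\mathbb{Z}_q$. A \emph{bridge} of a full linkage $\P$ is an edge of $H$ not in $\P$ with both ends on $\P$, or a component of $H-\P$ together with its incident edges in $H$. Its vertices on $\P$ are its \emph{attachments}, and the others are \emph{inner}. By (S1) and (S4), a bridge attaches to one path or to two consecutive paths. By (S2) and (S4):
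\begin{enumerate}[$(*)$]
\item If a non-empty set $Z\subseteq H^\circ$ consists of vertices of $P_\alpha$ and inner vertices of bridges attaching to $P_\alpha$, then $|N_H(Z)|\geq7$.
\end{enumerate}
Choose a straight full linkage $\P$ for which the bridges that attach to two paths have as many inner vertices as possible.

\begin{clm}\label{clm:bridges}
Every bridge attaches to two paths.
\end{clm}

\begin{proof}
Let $F$ be the union of $P_\alpha$ and the bridges attaching only to $P_\alpha$. Let $V$ consist of $x_\alpha$, $y_\alpha$ and the attachments on $P_\alpha$ of all other bridges. Suppose that an $x_\alpha$--$y_\alpha$ path in $F$ avoids some $v\in V$, and replace $P_\alpha$ by it. Since $F$ is connected, $v$ and all the vertices counted before are now inner vertices of bridges attaching to two paths. This contradicts the choice of $\P$.

So no vertex of $V$ can be bypassed in $F$. Hence a component of $F-V$ has at most two neighbours in $H$, and by $(*)$ there is no such component. Thus $V(F)=V$. Now a chord of $P_\alpha$ would bypass a vertex of $V$, so $F=P_\alpha$.
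\end{proof}

Fix $\alpha$ and $\beta=\alpha+1$ such that some bridge attaches to $P_\alpha$ and $P_\beta$. Let $F$ be the union of these two paths and all such bridges. Call a vertex of $P_\alpha$ \emph{red} if it is an end of $P_\alpha$ or an attachment of a bridge to $P_{\alpha-1}$. Call a vertex of $P_\beta$ \emph{blue} if it is an end of $P_\beta$ or an attachment of a bridge to $P_{\beta+1}$.

Cut each of $P_\alpha$ and $P_\beta$ into \emph{segments} by cutting immediately before every attachment of a bridge in $F$ except the first. Each segment contains exactly one such attachment, and by $(*)$ its other vertices are coloured. Form a society $K_\alpha$ from $F$ as follows. Add a vertex $x$ joined to $x_\alpha$ and $x_\beta$, a vertex $y$ joined to $y_\alpha$ and $y_\beta$, a vertex $r$ joined to all red vertices, and a vertex $b$ joined to all blue vertices. Then contract every segment.

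\begin{clm}\label{clm:nocross}
$K_\alpha$ has no cross.
\end{clm}

\begin{proof}
A cross gives a path $P$ in $F$ from $\{x_\alpha,x_\beta\}$ to $\{y_\alpha,y_\beta\}$ such that some component $M$ of $F-P$ contains a red and a blue vertex. Choose $P$ and $M$ with $M$ maximal. Suppose that $M$ contains neither $x_\alpha$ nor $x_\beta$. Both $P_\alpha$ and $P_\beta$ meet $M$; let $u_\alpha$ and $u_\beta$ be the predecessors of their first vertices in $M$. These lie on $P$, say with $u_\alpha$ before $u_\beta$. Following $P_\beta$ up to $u_\beta$ and then $P$ gives a walk that avoids $M$ and $u_\alpha$. A path within this walk contradicts the maximality of $M$.

So $M$ contains $x_\alpha$ or $x_\beta$, and likewise $y_\alpha$ or $y_\beta$. Join these two vertices by a path $P'$ in $M$. Replacing $P_\alpha$ and $P_\beta$ by $P$ and $P'$ gives a full linkage. It is straight by (S3), since the transposition of $\alpha$ and $\beta$ is not an automorphism of $\Gamma$. By symmetry assume that $P'$ has the ends of $P_\alpha$. Then a blue vertex of $M$ is not an end of $P_\beta$, so it is an attachment of a bridge to $P_{\beta+1}$. This yields a rung between the lanes $\alpha$ and $\alpha+2$, contrary to (S4).
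\end{proof}

\begin{clm}\label{clm:4conn}
$K_\alpha$ is $4$-connected.
\end{clm}

\begin{proof}
Let $Z$ be a non-empty connected set of inner vertices of $K_\alpha$. Suppose first that $Z$ is adjacent to $r$, so that it contains a contracted segment $v$ of $P_\alpha$. Consider the paths from $v$ along $P_\alpha$ to $x$ and to $y$, and a path from $v$ through a bridge and along $P_\beta$ to $b$. They meet only in $v$, and each contains a neighbour of $Z$. Together with $r$ this makes four neighbours. The case that $Z$ is adjacent to $b$ is symmetric.

In the remaining case all segments in $Z$ are single uncoloured vertices. So $Z\subseteq H^\circ$, and all edges of $H$ at $Z$ lie in $F$. If $Z$ meets both paths, it has two neighbours on each. If not, then $|N_H(Z)|\geq7$ by $(*)$. A segment contains at most two vertices of $N_H(Z)$, namely its attachment and its last vertex. So again $Z$ has at least four neighbours in $K_\alpha$.
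\end{proof}

Apply Lemma~\ref{lem:euler} to each of the at most $q$ societies, and add up. Charge the term $\omega-6$ of a contracted segment to its attachment, and the term of an inner vertex of a bridge to that vertex. The total charge is at most $2q$.

An inner vertex of a bridge has degree at least $7$, so its charge is at least $1$. An end of a path is coloured, and its segment is adjacent to $x$ or $y$. So whenever it is charged we have $\omega\geq6$, and its charge is non-negative. Finally, let $v$ be an inner vertex of $P_\alpha$. Let $e^+$ and $e^-$ count its edges in bridges to $P_{\alpha+1}$ and to $P_{\alpha-1}$. By $(*)$ and Claim~\ref{clm:bridges}, $e^++e^-\geq5$. If both numbers are positive, then $v$ is coloured in both $K_\alpha$ and $K_{\alpha-1}$, and its charge is at least $(e^+-2)+(e^--2)\geq1$. If $e^-=0$, say, then its charge is at least $e^+-4\geq1$. Hence $|H^\circ|\leq2q$, a contradiction.
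\end{proof}

\section{Constructing a Linkage}\label{sec:main}

It remains to bring the terminals to a core. Let $g=g(k,w)$ be as in Lemma~\ref{lem:game}, and put
\[a=4k+1,\qquad a'=a+g,\qquad n=a'+4k+1.\]

\begin{lem}\label{lem:routing}
Let $C$ be a core of a stable decomposition of length $n$, and let $T$ be a set of $2k$ vertices outside its strip. Let $C_X,C_Y\subseteq V(C)$ each omit at most three lanes of $C$, and suppose that
\[T'=\{p^a_\alpha:\alpha\in C_X\}\cup\{p^{a'}_\alpha:\alpha\in C_Y\}\cup A(C)\]
has at least $2k$ elements. Then there are $2k$ disjoint $T$--$T'$ paths that meet $W(a,a')$ only in their last vertices.
\end{lem}

\begin{proof}
Let $G'=G-(W(a,a')\setminus T')$. If the lemma fails, then by Menger's theorem a set $Z$ of fewer than $2k$ vertices separates $T$ from $T'$ in $G'$. Let $O$ be the set of vertices reachable from $T\setminus Z$ in $G'-Z$, so that $O\cap T'=\emptyset$. A vertex lies in at most two windows. Hence there are $i<a$ and $j>a'+1$ such that $H_i$ and $H_j$ avoid $Z$. Each of these two windows is a connected subgraph of $G'-Z$, so it lies in $O$ or avoids $O$.

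Every vertex of $T'$ is joined to $H_i$ or $H_j$ in $G'$, either along its lane or, if it is an apex, by an edge. These paths are disjoint outside $H_i\cup H_j$, so one of them avoids $Z$. Therefore $H_i$ or $H_j$ avoids $O$. By symmetry we may assume that $H_j$ does. Then $A\cap O=\emptyset$, because every apex has a neighbour in $H_j$ by (S6).

Let $M=V(H_{i+1}\cup\dots\cup H_{j-1})\setminus(S_i\cup S_{j-1})$. This set contains $V(G)\setminus V(G')$, and $N_G(M)\subseteq S_i\cup S_{j-1}\cup A$. So the set $O'=O\setminus(M\cup S_i)$ has no neighbour in $M$, and
\[N_G(O')\subseteq(Z\setminus M)\cup(S_i\cap O).\]
Since $O'\supseteq T\setminus Z\neq\emptyset$, the set on the right separates $O'$ from $H_j$ and has at least $2k+3$ elements. In particular $S_i$ meets $O$, and so $H_i$ lies in $O$.

For $\alpha\in C_X$, the path $P_\alpha$ leads in $G'$ from $H_i$ to $T'$. For $\alpha\notin V(C)$, it leads in $G'$ from $H_i$ to $H_j$. In both cases it meets $Z$ in $M$. Thus $|Z\cap M|\geq|\Lambda|-3$, and the set on the right has at most $|Z|-(|\Lambda|-3)+|\Lambda|\leq2k+2$ elements, a contradiction.
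\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N$ be large enough for Theorem~\ref{thm:stable} with the above $n$. Let $s_1,t_1,\dots,s_k,t_k$ be distinct vertices of $G$, and apply that theorem to the set $T$ of these vertices.

In outcome (i), Menger's theorem gives $2k$ disjoint $T$--$A'$ paths. They avoid the $k$ components. For each $i$, join the ends of the paths from $s_i$ and $t_i$ through the $i$th component.

In outcome (ii) we have a stable decomposition of length $n$, and its strip satisfies $|H^\circ|\geq(n-1)|\Lambda|>2|\Lambda|$. We claim that there is a core with
\begin{equation}\label{eq:heavy}
2|C|+|A(C)|\geq2k+2h+1.
\end{equation}
If some lane $\alpha$ satisfies $2d_\Gamma(\alpha)+|A_\alpha|\geq2k+1$, take the star at $\alpha$. Otherwise Proposition~\ref{pro:local} gives a block $D$ with $2|D|+|A_D|\geq2k+3$. If $D$ is not a long cycle, take $C=D$. If it is, then $D\neq\Gamma$ by Proposition~\ref{pro:cycle}. As blocks are induced and $\Gamma$ is connected, we can then add a pendant edge to $D$. This gives a core of kind (C3) that satisfies~\eqref{eq:heavy}.

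Choose $C_X,C_Y\subseteq V(C)$ with $|C_X|=\max(|C|-h-1,0)$ and $|C_Y|=|C|-h$. Each omits at most three lanes of $C$, and $|C_X|+|C_Y|+|A(C)|\geq2k$ by~\eqref{eq:heavy}. Lemma~\ref{lem:routing} gives $2k$ disjoint paths from $T$ that meet $W(a,a')$ only in their last vertices. Pair up these last vertices as the terminals are paired. By Lemma~\ref{lem:game}, the pairs can be joined by disjoint paths in $G[W(a,a')]$. Together, all these paths link $s_i$ to $t_i$ for $i=1,\dots,k$.
\end{proof}

\section{Discussion}\label{sec:discussion}

Tree-width enters the proof only through Lemma~\ref{lem:chain}. The argument therefore shows that a $(2k+3)$-connected graph is $k$-linked whenever it has a chain of separations of order at most $w$ that is long enough in terms of $k$ and $w$.

Most of the saving over~\cite{FKMPW} comes from Proposition~\ref{pro:local}. There, one selects a ``rich'' block of $\Gamma$ by averaging degrees along the decomposition, and must then show that richness survives a relinkage. In a minimal strip the regions of Lemma~\ref{lem:region} around single vertices are empty, so one vertex of small degree already gives the contradiction. In addition, the product of types yields stability in one step, and routing the terminals directly to the core confines the token game to a star, a block, or a cycle with a pendant edge.

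We do not settle whether connectivity $2k+2$ suffices. With that hypothesis the count in Proposition~\ref{pro:cycle} loses its surplus, as a $6$-regular triangulated cylinder shows for $k=2$. Moreover, the core obtained from Proposition~\ref{pro:local} may have one hole fewer than Lemma~\ref{lem:game} requires.

\end{document}
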